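\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\DeclareMathOperator{\codim}{codim}

\title{Triangular equations for phylogenetic group-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In phylogenetics one would like to describe an evolutionary model by few
equations of low degree. Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek
showed that, where no Fourier coordinate vanishes, the variety $X$ associated
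to a tree and a group $\Z_{n_1}\times\dots\times\Z_{n_k}$ is defined by
$\codim X$ explicit equations of degree at most $\max(3,n_1,\dots,n_k)$. We
give a short, self-contained proof, in which each equation expresses one
coordinate in terms of earlier ones. The proof also lowers the degree bound
to $3$ for all finite abelian groups and all trees.
\end{abstract}

\maketitle

\section{Introduction}

A Markov model of evolution on a tree predicts a joint distribution for the
nucleotides observed at the leaves. As the parameters vary, these
distributions sweep out a set whose Zariski closure is the \emph{phylogenetic
variety} $X$. The polynomials vanishing on $X$, called \emph{phylogenetic
invariants}, let one test a tree against data without fitting parameters. For
the model based on a finite abelian group $G$, the Fourier transform makes the
parametrization monomial, so $X$ is toric \cite{ES,SS}. The Kimura 3-parameter
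model is the case $G=\Z_2\times\Z_2$.

Sturmfels and Sullivant conjectured that invariants of degree at most $|G|$
generate the ideal of $X$ \cite[Conjecture 29]{SS}. Micha{\l}ek and Ventura
proved that some bound depending only on $G$ exists \cite{MV17}, and they
settled the Kimura case \cite{MV19}. In general, however, more than $\codim X$
generators are needed. For the tree with three leaves this happens as soon as
$|G|\geq4$ \cite[Proposition 1]{Mar}. The situation is better on the open set
$U$ where all Fourier coordinates are nonzero, which for the Kimura model
contains the biologically meaningful points \cite{CF}.

\begin{thm}[Casanellas, Fern\'andez-S\'anchez, Micha{\l}ek
{\cite[Theorem 6.1]{CFM}}]\label{thm:CFM}
Let $G=\Z_{n_1}\times\dots\times\Z_{n_k}$ and let $T$ be a tree. One can
explicitly construct $\codim X$ phylogenetic invariants, of degree at most
$\max(3,n_1,\dots,n_k)$, that define $X$ in $U$.
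\end{thm}

The proof in \cite{CFM} has four stages: cyclic groups on the tripod, products
of groups, joins of trees, and claw trees. Each stage introduces its own
equations and shows that an arbitrary relation can be reduced by means of
them. The later treatment of equivariant models by the same authors \cite{CFM2}
also proceeds by joining trees, starting from equations for claw trees. We know
of no simpler proof of Theorem \ref{thm:CFM}, and of no better degree bound, in
the literature.

In this paper we prove Theorem \ref{thm:CFM} with the bound $3$ in place of
$\max(3,n_1,\dots,n_k)$. We order the coordinates and, for all but $\dim X+1$
of them, write down a binomial that expresses the coordinate in terms of
earlier ones. Such a system defines $X$ in $U$ for dimension reasons, so no
arbitrary relation ever has to be reduced. One cubic formula and one quadratic
formula supply all the binomials, and there is no induction on the group or on
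the tree.

Both formulas are of known types. The quadrics are exchanges between two flows,
as in \cite{SS}. Using them to break a flow into simpler ones is an idea found
in \cite{Mic13}, and distinguished leaves are used in \cite[Section 4]{CFM}.
Special cases of the cubics serve in \cite[Section 3.2]{CFM} to link two
factors of $G$, and the same six-point patterns are known in discrete
tomography as switching components (cf.\ \cite{HT}). What we add is the
triangular arrangement, and the observation that these cubics also handle the
cyclic factors themselves.

Section \ref{sec:models} fixes the notation and proves the elimination
criterion. We construct the cubics in Section \ref{sec:tripod} and the quadrics
in Section \ref{sec:trees}, where the proof is completed. In Section
\ref{sec:claw} we read off from the equations the second result of \cite{CFM},
which presents the variety of a claw tree as an intersection of two others.
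Section \ref{sec:conclusion} states the final theorem and summarizes the
construction.

\section{Group-based models}\label{sec:models}

\subsection{Preliminaries}

Let $G$ be a finite abelian group and let $T$ be a directed tree with edge set
$E\neq\emptyset$ and set of interior nodes $N$. Put $\g=|G|$ and $\e=|E|$.

\begin{df}[flows, variety $X$; cf.\ \cite{SS,CFM}]
A \emph{flow} is a map $f\colon E\to G$ whose incoming and outgoing values have
the same sum at every interior node. Flows form a group $F$. The ideal $I=I_T$
of \emph{invariants} is the kernel of
\[
\C[x_f: f\in F]\longrightarrow \C[y_{e,c}: e\in E,\ c\in G],
\qquad x_f\longmapsto\prod_{e\in E}y_{e,f(e)},
\]
and $X=X_T\subset\mathbb{P}^{|F|-1}$ is its zero set. We write $U$ for the set
where all $x_f$ are nonzero, and $R=\C[x_f^{\pm1}:f\in F]$. A set of
homogeneous invariants \emph{defines $X$ in $U$} if it generates the ideal $IR$.
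\end{df}

Thus $x_{f_1}\cdots x_{f_d}-x_{f'_1}\cdots x_{f'_d}$ is an invariant exactly
when, on every edge, the flows $f_i$ and the flows $f'_i$ take the same
multiset of values.

Reversing an edge $e$, and replacing $f(e)$ by $-f(e)$, only renames
parameters. Suppressing a node of valency two only replaces products of two
parameters by single parameters. Neither operation changes $I$. We therefore
assume that all interior nodes have valency at least three, and that $T$ is
directed away from a \emph{leaf} $r$, which we picture at the top.

Let $L$ be the set of leaves other than $r$. Every vertex except $r$ has exactly
one incoming edge, so
\begin{equation}\label{eq:edges}
\e=|L|+|N|.
\end{equation}
Let $L_e\subset L$ be the set of leaves below the edge $e$. These sets are
nonempty and, as there are no nodes of valency two, pairwise distinct. For
$p\in L$ write $f(p)$ for the value of $f$ on the edge ending at $p$. These
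values can be chosen freely, and $f(e)=\sum_{p\in L_e}f(p)$. In this way we
identify $F$ with $G^L$.

\subsection{Local description by elimination}

The dimension of $X$ is known (see \cite[Section 2.2]{CFM}). We include a proof
by counting characters.

\begin{lem}\label{lem:dim}
We have $\dim X=(\g-1)\e$.
\end{lem}

\begin{proof}
The dimension of an algebra generated by monomials is the rank of their
exponent matrix \cite[Lemma 4.2]{Stu}. Hence $\dim X+1$ is the dimension of the
subspace of $\C^F$ spanned by the indicator functions of the sets
$\{f:f(e)=c\}$. This subspace is also spanned by the functions
$f\mapsto\chi(f(e))$, where $e\in E$ and $\chi$ is a character of $G$. Such a
function is the character of $G^L$ with component $\chi$ on $L_e$ and trivial
components elsewhere. If $\chi$ is nontrivial, it determines both $\chi$ and
$e$. Together with the trivial character we obtain $1+(\g-1)\e$ distinct
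characters, and distinct characters are linearly independent.
\end{proof}

\begin{df}[elimination]
Let $\prec$ be a strict partial order on $F$. An invariant \emph{eliminates} the
flow $f$ if it has the form $x_fm-m'$, where $m$ and $m'$ are monomials in the
variables $x_{f'}$ with $f'\prec f$.
\end{df}

\begin{lem}\label{lem:elim}
Let $B\subset F$ have $1+(\g-1)\e$ elements, and for each $f\notin B$ let $h_f$
be an invariant that eliminates $f$. Then the $h_f$ define $X$ in $U$, and their
number is $\codim X$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:dim}, $|B|=\dim X+1$, so $|F\setminus B|=\codim X$. Let
$J\subset IR$ be the ideal of $R$ generated by the $h_f$, and consider
\[
\C[x_f^{\pm1}:f\in B]\longrightarrow R/J\longrightarrow R/IR.
\]
Modulo $J$, each $x_f$ with $f\notin B$ is a Laurent monomial in earlier
variables. By induction along $\prec$ the first map is surjective, and the
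second clearly is. The ring on the left is a domain of dimension $|B|$, so its
proper quotients have smaller dimension. The ring on the right is the
coordinate ring of a dense open subset of the cone over $X$, so it has
dimension $|B|$ as well. Hence the composition is injective, both maps are
isomorphisms, and $J=IR$.
\end{proof}

\section{Complete intersection for the tripod}\label{sec:tripod}

Let $T$ be the tripod, the tree with three leaves and one interior node. A flow
is a pair $(a,b)\in G^2$, and its values on the edges are $a$, $b$ and $a+b$.
Given $a,b,u\in G$, put $d=b-u$ and consider the cubic
\begin{equation}\label{eq:cubic}
x_{a,b}\,x_{u,d}\,x_{0,a+d}-x_{u,a+d}\,x_{a,d}\,x_{0,b}.
\end{equation}
It is an invariant, because both monomials give the multisets $\{a,u,0\}$,
$\{b,d,a+d\}$ and $\{a+b,b,a+d\}$ on the three edges.

Write $G=\Z_{n_1}\times\dots\times\Z_{n_k}$ with all $n_i\geq2$, and let
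$u_1,\dots,u_k$ be the standard generators. The coordinates of $a\in G$ are
taken to be integers $0\leq a_i<n_i$, and we put $|a|=a_1+\dots+a_k$. Note that
$|a+b|\leq|a|+|b|$. Fix a total order on $G$ whose first elements are
$0<u_1<\dots<u_k$. We compare pairs $(a,b)$ first by their \emph{length}
$|a|+|b|$ and then, if the lengths agree, by $a$.

\begin{df}[basic pair]
A pair $(a,b)$ of nonzero elements is \emph{basic} if $a=u_i$ for some $i$, and
$a+b$ either is zero or has its first nonzero coordinate in position $i$.
\end{df}

There are $k$ basic pairs with sum zero, none with sum in $\{u_1,\dots,u_k\}$,
and exactly one with each other sum. So there are $\g-1$ basic pairs.

\begin{prop}\label{prop:tripod}
Let $(a,b)$ be a pair of nonzero elements that is not basic. There is an index
$j$ with $b_j\neq0$ and $u_j\neq a$. For the least such $j$, the cubic
\eqref{eq:cubic} with $u=u_j$ eliminates $(a,b)$.
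\end{prop}

\begin{proof}
If there were no such index, then $a$ would be some $u_i$ and $b$ a multiple of
$u_i$, so the pair would be basic.

Since $b_j\neq0$, we have $|d|=|b|-1$. As $|a|\geq1=|u|$, the four pairs
$(u,d)$, $(0,a+d)$, $(a,d)$ and $(0,b)$ are shorter than $(a,b)$, and the
remaining pair $(u,a+d)$ is not longer. Suppose that it does not precede
$(a,b)$. Then
\[
a\leq u_j\qquad\text{and}\qquad |a+d|=|a|+|d|.
\]
Since $a\neq0,u_j$, the first condition gives $a=u_i$ with $i<j$. The second
then gives $b_i=d_i<n_i-1$, so the $i$-th coordinate of $a+b$ is nonzero. The
earlier coordinates of $a+b$ are those of $b$, which vanish by the minimality
of $j$. Thus $(a,b)$ is basic, a contradiction.
\end{proof}

The pairs not covered by the proposition are the $\g-1$ basic ones and the
$2\g-1$ with a zero entry, $1+3(\g-1)$ in all. By Lemma \ref{lem:elim}, the
$(\g-1)(\g-2)$ cubics of the proposition define the variety of the tripod in $U$.

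\begin{exm}
For $G=\Z_n$ the basic pairs are $(1,b)$ with $b\neq0$, and the equations are
\[
x_{a,b}\,x_{1,b-1}\,x_{0,a+b-1}=x_{1,a+b-1}\,x_{a,b-1}\,x_{0,b},
\qquad a\neq0,1,\quad b\neq0.
\]
For the Kimura 3-parameter model put $\alpha=u_1$, $\beta=u_2$ and
$\gamma=\alpha+\beta$. The basic pairs are $(\alpha,\alpha)$, $(\beta,\beta)$
and $(\alpha,\beta)$. Read row by row, each of the following equations
eliminates its first variable:
\begin{align*}
x_{\beta\alpha}x_{\alpha0}x_{0\beta}&=x_{\alpha\beta}x_{\beta0}x_{0\alpha},&
x_{\alpha\gamma}x_{\beta\alpha}x_{00}&=x_{\beta0}x_{\alpha\alpha}x_{0\gamma},\\
x_{\beta\gamma}x_{\alpha\beta}x_{00}&=x_{\alpha0}x_{\beta\beta}x_{0\gamma},&
x_{\gamma\alpha}x_{\alpha0}x_{0\gamma}&=x_{\alpha\gamma}x_{\gamma0}x_{0\alpha},\\
x_{\gamma\beta}x_{\beta0}x_{0\gamma}&=x_{\beta\gamma}x_{\gamma0}x_{0\beta},&
x_{\gamma\gamma}x_{\alpha\beta}x_{0\alpha}&=x_{\alpha\alpha}x_{\gamma\beta}x_{0\gamma}.
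\end{align*}
\end{exm}

\begin{rem}\label{rem:sharp}
For $\g\geq3$ cubics cannot be avoided, since the variety of the tripod has
positive codimension and lies on no quadric. Indeed, $I$ is spanned by
binomials. If $x_{f_1}x_{f_2}-x_{f_3}x_{f_4}\in I$, then $f_3$ agrees with one of
$f_1,f_2$ on two of the three edges. It therefore equals that flow, and the
binomial is zero.
\end{rem}

\section{Complete intersection for arbitrary trees}\label{sec:trees}

We return to an arbitrary tree $T$. Let $f,\varphi,\psi$ be flows such that on
each edge at least one of $\varphi,\psi$ vanishes. Comparing values edge by edge
shows that
\begin{equation}\label{eq:quadric}
x_f\,x_{f+\varphi+\psi}-x_{f+\varphi}\,x_{f+\psi}
\end{equation}
is an invariant.

For $a\in G$ and $p\in L$, let $a[p]$ be the flow with value $a$ at $p$ and $0$
at the other leaves in $L$. The \emph{support} of a flow $f$ is the set
$\{p\in L:f(p)\neq0\}$. A \emph{branch} at an interior node $v$ consists of an
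edge leaving $v$ and everything below that edge. For each $v\in N$ we fix two
leaves $p_v,q_v$ in different branches at $v$.

\begin{df}[set $B$]
Let $B$ consist of the zero flow, the flows $a[p]$ with $a\neq0$ and $p\in L$,
and the flows $a[p_v]+b[q_v]$ with $v\in N$ and $(a,b)$ basic.
\end{df}

The leaves $p_v,q_v$ determine $v$ as their lowest common ancestor. So the
listed flows are distinct, and by \eqref{eq:edges}
\begin{equation}\label{eq:count}
|B|=1+(\g-1)|L|+(\g-1)|N|=1+(\g-1)\e.
\end{equation}

\begin{df}[order on flows]
Let $f$ have support $S$. If $|S|\geq2$, let $v$ be the lowest common ancestor
of $S$, and define the \emph{type} of $f$ as
$\bigl(|S|,\,|S\setminus\{p_v,q_v\}|\bigr)$. If $|S|\leq1$, the type is
$(|S|,0)$. We compare flows lexicographically by type. Flows of type $(2,0)$
have the form $a[p_v]+b[q_v]$, and we compare two of them by their pairs
$(a,b)$, as in Section \ref{sec:tripod}.
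\end{df}

\begin{prop}\label{prop:trees}
Every flow $f\notin B$ is eliminated by a cubic \eqref{eq:cubic} or a quadric
\eqref{eq:quadric}. The resulting $\codim X$ invariants define $X$ in $U$.
\end{prop}

\begin{proof}
The second statement follows from the first by \eqref{eq:count} and Lemma
\ref{lem:elim}. For the first, let $S$ be the support of $f$. It has at least
two elements; let $v$ be their lowest common ancestor.

\medskip
\noindent\textbf{Case 1 ($S=\{p_v,q_v\}$).}
Identify each pair $(a,b)\in G^2$ with the flow $a[p_v]+b[q_v]$. The value of
this flow on an edge is $0$, $a$, $b$ or $a+b$, according to which of $p_v,q_v$
lie below the edge. Hence the cubics \eqref{eq:cubic} are invariants of $T$. The
pair corresponding to $f$ is not basic, so Proposition \ref{prop:tripod}
provides a cubic for it. Each of the other five flows in this cubic has either
smaller support than $f$, or the same support and an earlier pair. So the cubic
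eliminates $f$.

\medskip
\noindent\textbf{Case 2 ($S\neq\{p_v,q_v\}$).}
Choose $s\in S\setminus\{p_v,q_v\}$. As $S$ meets at least two branches at $v$,
we can choose $t\in S$ outside the branch of $s$. Then choose
$z\in\{p_v,q_v\}$ outside the branch of $t$. Put
\[
\varphi=f(s)[z]-f(s)[s],\qquad \psi=-f(t)[t].
\]
Adding $\varphi$ to $f$ moves the value at $s$ onto $z$, and adding $\psi$ erases
the value at $t$. The flow $\varphi$ vanishes off the path from $s$ to $z$, and
$\psi$ vanishes off the path from $r$ to $t$. Every edge of the second path lies
above $v$ or in the branch of $t$, and no edge of the first path does. Hence
\eqref{eq:quadric} is an invariant.

The flows $f+\psi$ and $f+\varphi+\psi$ have fewer than $|S|$ leaves in their
supports, and so does $f+\varphi$ if $z\in S$. If $z\notin S$, the support of
$f+\varphi$ is $(S\setminus\{s\})\cup\{z\}$. This set has the same size as $S$.
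It lies below $v$ and contains $z$ and $t$, so its lowest common ancestor is
still $v$, and it has one leaf fewer outside $\{p_v,q_v\}$. Thus all three flows
precede $f$, and the quadric eliminates $f$.
\end{proof}

\section{Claw trees as intersections}\label{sec:claw}

Let $T$ be a claw tree, that is, a tree with a single interior node $v$, and
assume that it has $\ell\geq4$ leaves. Write $p=p_v$ and $q=q_v$. Let $T_p$ be
the tree on the same leaves whose only interior edge separates $\{r,p\}$ from
the other leaves, and define $T_q$ likewise. The interior nodes of these trees
have valencies $3$ and $\ell-1$, both less than $\ell$. All three trees have
$G^L$ as their group of flows, so their varieties lie in the same space.

Our equations give at once the following result, conjectured in
\cite[Conjecture 7.9]{Mic12} and first proved in \cite[Theorem 5.1]{CFM}.

\begin{thm}
In $U$ we have $X_T=X_{T_p}\cap X_{T_q}$ as schemes.
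\end{thm}

\begin{proof}
Setting the parameters of the interior edge equal to $1$ shows that
$I_{T_p}+I_{T_q}\subset I_T$. It remains to see that each invariant of
Proposition \ref{prop:trees} lies in $I_{T_p}$ or $I_{T_q}$, and only the
interior edge needs to be checked. The leaves below the interior edge of $T_p$
form the set $L\setminus\{p\}$. On this edge $a[p]+b[q]$ has value $b$, so the
cubics lie in $I_{T_p}$. For a quadric with $z=q$, both $s$ and $z$ are below
this edge, so $\varphi$ vanishes on it and the quadric lies in $I_{T_p}$.
Symmetrically, a quadric with $z=p$ lies in $I_{T_q}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Case 1 of Proposition \ref{prop:trees} occurs $(\g-1)(\g-2)$ times for each
interior node, so we have proved the following.

\begin{thm}\label{thm:main}
Let $G$ be a finite abelian group of order $\g$ and let $T$ be a tree. In $U$,
the variety $X$ is the complete intersection of $\codim X$ explicit binomial
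invariants of degree at most $3$. There are $(\g-1)(\g-2)$ cubics for each node
of valency at least three, and the other equations are quadrics.
\end{thm}

This contains Theorem \ref{thm:CFM}. No cubics occur when $\g=2$, so the degrees
never exceed $|G|$, and the bound conjectured by Sturmfels and Sullivant holds
on $U$. By Remark \ref{rem:sharp}, for every group with $\g\geq3$ the number $3$
is the best bound valid for all trees. The equations are listed in three steps:
\begin{enumerate}
\item root $T$ at a leaf, and choose the leaves $p_v,q_v$ for each interior node
$v$;
\item for each $v$ and each non-basic pair of nonzero elements, write the cubic
of Proposition \ref{prop:tripod} on the leaves $p_v,q_v$;
\item for each flow whose support has at least two leaves and is not one of the
sets $\{p_v,q_v\}$, write the quadric of Case 2 of Proposition
\ref{prop:trees}, taking for $s,t,z$ the first allowed leaves in a fixed
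numbering.
\end{enumerate}

\end{document}
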